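\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rbool}{\operatorname{rank}_{\mathbb{B}}}
\newcommand{\Rbin}{\operatorname{rank}_{\mathrm{bin}}}
\DeclareMathOperator{\bp}{bp}
\DeclareMathOperator{\lcp}{lcp}

\begin{document}

\title{{\bf A Counting Proof for the Binary and Boolean Rank\\ of Regular Matrices}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $0,1$ matrix is regular when its row sums and column sums are all equal.
Haviv and Parnas proved that there are square regular matrices of binary rank $k$ whose complement has Boolean rank $k^{\widetilde{\Omega}(\log k)}$.
We give a short, self-contained proof of this theorem, with the optimal bound $k^{\Omega(\log k)}$.
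The earlier proofs start from a separation in query complexity and transfer it to matrices by a lifting theorem, either a general one or the spectral one of Pabbaraju (2026).
Here the matrix is defined directly, by a rule adapted from query constructions of Pabbaraju and of Ben-David and Kothari (2026), and both ranks are bounded by elementary counting.
The same matrix is the adjacency matrix of a regular graph that refutes the Alon-Saks-Seymour conjecture with an optimal gap.
\end{abstract}

\section{Introduction}

Let $M$ be a $0,1$ matrix. A {\em rectangle} of $M$ is a product $A \times B$ of a set of rows and a set of columns. We are concerned with two notions of rank.
\begin{itemize}
  \item The {\em binary rank} $\Rbin(M)$ is the least number of all-one rectangles that partition the ones of $M$.
  \item The {\em Boolean rank} $\Rbool(M)$ is the least number of all-one rectangles that cover the ones of $M$.
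\end{itemize}
Up to rounding, their logarithms are the unambiguous and the non-deterministic communication complexity of $M$, respectively.

Write $\overline{M}$ for the {\em complement} of $M$, whose entries are $1-M_{x,y}$.
By an argument of Yannakakis~\cite{Yan91}, if $\Rbin(M)=k$ then
\begin{equation}\label{eq:upper}
\Rbool(\overline{M}) \leq k^{O(\log k)}.
\end{equation}
Whether this can be improved is a form of his clique vs.\ independent set problem.
Huang and Sudakov~\cite{HS12} showed that $\Rbool(\overline{M})$ can be super-linear in $k$, and G\"o\"os~\cite{Goos15} showed that it can be super-polynomial.
Balodis, Ben-David, G\"o\"os, Jain, and Kothari~\cite{BBGJK21} reached $k^{\widetilde{\Omega}(\log k)}$, where the tilde hides powers of $\log\log k$, and Pabbaraju~\cite{Pab26} recently removed those factors.

These results have counterparts for graphs.
Let $\chi(G)$ be the chromatic number of a graph $G$, and let $\bp(G)$ be the least number of bicliques (complete bipartite subgraphs) that partition its edges.
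The Alon-Saks-Seymour conjecture, refuted in~\cite{HS12}, stated that $\chi(G) \leq \bp(G)+1$.
The largest chromatic number of a graph with $\bp(G)=k$ is now known to be $k^{\Theta(\log k)}$~\cite{MV09,Pab26}.

Call a $0,1$ matrix {\em $d$-regular} if each of its rows and columns sums to $d$, and {\em regular} if this holds for some $d$.
Pullman~\cite{Pul88} asked whether a non-constant square regular matrix must have the same binary rank as its complement, and Hefner, Henson, Lundgren, and Maybee~\cite{HHLM90} conjectured that it need not.
Haviv and Parnas~\cite{HP22} proved much more: for infinitely many $k$, some square regular matrix $M$ has $\Rbin(M)=k$ and $\Rbool(\overline{M}) \geq k^{\widetilde{\Omega}(\log k)}$.
They also obtained the corresponding gap for regular graphs.

\subsection{Our Contribution}

We give an elementary proof of the main theorem of~\cite{HP22}, in the following sharp form.

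\begin{theorem}\label{thm:main}
For every sufficiently large integer $k$, some square regular $0,1$ matrix $M$ has
\[ \Rbin(M)=k \qquad\text{and}\qquad \Rbool(\overline{M}) \geq k^{\Omega(\log k)}. \]
\end{theorem}

By~\eqref{eq:upper}, only the constant in the exponent can be improved.
The contribution is the proof, which we now compare with the two earlier ones.
\begin{itemize}
\item The proof in~\cite{HP22} takes the unambiguous DNF formula of~\cite{BBGJK21}, which is built from a pseudorandom hypergraph and the cheat sheet method. It composes the formula with a balanced gadget, bounds the discrepancy of the gadget, and applies a lifting theorem based on~\cite{GLMWZ16}. A simpler formula was later found by Ben-David and Kothari~\cite{BK26}, but substituting it leaves the lifting step in place.
\item The closest work is that of Pabbaraju~\cite{Pab26}. He constructs a formula by the probabilistic method and composes it with a gadget on $\Z_8$. The gadget depends only on the difference of its inputs, so his matrix is regular, and the bound of Theorem~\ref{thm:main} can already be deduced from his results. His lower bound rests on an estimate for the least eigenvalue of a sum of Kronecker products, which requires a technical analysis of elementary symmetric polynomials.
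\end{itemize}
The proof below uses no lifting theorem, eigenvalues, entropy, or random choices. Its only tool is the formula for the number of tuples of non-negative integers with a bounded sum.
It is specific to our matrix and does not give the general lifting theorem of~\cite{HP22}. Our matrix is also larger than that of~\cite{Pab26}, with $2^{O(\log^3 k)}$ rows rather than $2^{O(\log^2 k)}$.

The result of~\cite{HP22} on regular graphs, proved there by a further reduction, follows from the same matrix in a few lines.

\begin{theorem}\label{thm:graphs}
For every sufficiently large integer $k$, some simple regular graph $G$ has
\[ \bp(G)=k \qquad\text{and}\qquad \chi(G) \geq k^{\Omega(\log k)}. \]
\end{theorem}

\subsection{Overview of Proofs}

The matrix is indexed by $n \times n$ tables with a word in each off-diagonal cell.
Two tables $x$ and $y$ define a tournament among $n$ players, in which $i$ beats $j$ if the tables first disagree at an earlier position in cell $(i,j)$ than in cell $(j,i)$.
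The entry $(x,y)$ is $1$ if some player beats all the others and the total delay before these victories is less than $2n$.
Such a player is unique, and $O(n)$ symbols of the tables prove that it wins. Hence the binary rank is $2^{O(n)}$.
The matrix is regular because its entries depend only on $x-y$.

The ingredients of this rule come from query complexity.
Pabbaraju~\cite{Pab26} obtains unambiguity by comparing, for every two blocks of variables, the positions of their first ones. Ambainis, Iraids, and Kokainis~\cite{AIK26} view the winning block as the source of a tournament.
The function of Ben-David and Kothari~\cite{BK26} has a separate race for every pair of competing teams, and its definition includes a budget on the total delay of the champion.
We apply a stripped-down rule of this kind to the difference of two tables.

For the lower bound we show, as does~\cite{Pab26}, that an all-zero rectangle contains only a $2^{-\Omega(n^2)}$ fraction of the diagonal. The new part is the way this is shown.
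Let $I$ be the set of tables whose diagonal entry lies in the rectangle.
If two tables of $I$ have the same $i$th column, then nothing but the budget can stop player $i$ from winning, so their $i$th rows share prefixes of total length at least $2n$.
Thus, within $I$, the $i$th column predicts $2n$ symbols of the $i$th row, which makes $2n^2$ predicted symbols in all.
These predictions depend on each other cyclically.
However, at least half of them lie on one side of the diagonal of the table, and if we read the columns in the suitable direction, then each of those is made before its symbol is read.
This saves $n^2$ symbols in describing a member of $I$. With four letters in the alphabet, the saving exceeds the cost of saying which symbols are predicted.

\subsection{Outline}
Section~\ref{sec:prelim} fixes notation. Theorem~\ref{thm:main} is proved in Section~\ref{sec:matrices}, and Theorem~\ref{thm:graphs} in Section~\ref{sec:graphs}.

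\section{Preliminaries}\label{sec:prelim}

Logarithms are in base $2$, and $[n]=\{1,\ldots,n\}$.
For two words $u,v$ of the same length over $\Z_4$, let $\lcp(u,v)$ be the length of their longest common prefix, that is, the number of leading zeros of $u-v$.

The number of $m$-tuples of non-negative integers with sum at most $s$ is
\begin{equation}\label{eq:tuples}
\binom{s+m}{m} \leq 2^{s+m}.
\end{equation}

\section{A Regular Matrix and Its Ranks}\label{sec:matrices}

In this section we define the matrix, bound its binary rank from above, and bound the Boolean rank of its complement from below.

\subsection{The Matrix}

Fix an integer $n \geq 2$.
A {\em table} $x$ consists of a word $x_{ij} \in \Z_4^{2n}$ for every ordered pair $(i,j)$ of distinct elements of $[n]$.
The {\em $j$th column} of $x$ is the tuple $(x_{ij})_{i \neq j}$.
Let $V$ be the set of all tables, which is a group under symbol-wise addition.
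For $x,y \in V$, put
\[ \ell_{ij}(x,y) = \lcp(x_{ij},y_{ij}) \in \{0,1,\ldots,2n\}. \]

\begin{definition}\label{def:matrix}
An index $i \in [n]$ {\em wins} the pair $(x,y) \in V \times V$ if
\begin{enumerate}
  \item[{\rm (a)}] $\ell_{ij}(x,y) < \ell_{ji}(x,y)$ for every $j \neq i$, and
  \item[{\rm (b)}] $\sum_{j \neq i} \ell_{ij}(x,y) < 2n$.
\end{enumerate}
Let $M_n$ be the $V \times V$ matrix whose entry $(x,y)$ is $1$ if some index wins $(x,y)$, and $0$ otherwise.
\end{definition}

\begin{lemma}\label{lemma:regular}
The matrix $M_n$ is regular and symmetric, and its diagonal is zero.
\end{lemma}

\begin{proof}
The numbers $\ell_{ij}(x,y)$ depend only on $x-y$, and this difference runs over $V$ exactly once along each row and each column of $M_n$. Hence $M_n$ is regular.
It is symmetric because $\ell_{ij}(x,y)=\ell_{ij}(y,x)$.
If $x=y$ then all these numbers equal $2n$, so no index satisfies~(a).
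\end{proof}

\subsection{Partitioning the Ones}

\begin{lemma}\label{lemma:ones}
The ones of $M_n$ have a partition into at most $2^{28n}$ non-empty rectangles, such that whenever $A \times B$ is a part, so is $B \times A$.
\end{lemma}

\begin{proof}
Let $(x,y)$ be a $1$-entry. Its winner $i$ is unique, since two winners $i,j$ would give $\ell_{ij}<\ell_{ji}<\ell_{ij}$.
Define the {\em label} of $(x,y)$ to consist of
\begin{itemize}
  \item the winner $i$,
  \item the numbers $t_j=\ell_{ij}(x,y)$ for $j \neq i$, and
  \item the first $t_j+1$ symbols of each of the words $x_{ij},x_{ji},y_{ij},y_{ji}$, for $j \neq i$.
\end{itemize}
These symbols exist, as $t_j<2n$ by~(b).

Fix a label that occurs. Let $A$ be the set of tables that have the prefixes it records for $x$, and let $B$ be the set of tables that have the prefixes it records for $y$.
Every pair with this label lies in $A \times B$.
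Conversely, the two prefixes recorded in cell $(i,j)$ differ exactly in their last symbol, and by~(a) the two recorded in cell $(j,i)$ are equal. So every $(x',y') \in A \times B$ satisfies
\[ \ell_{ij}(x',y') = t_j < \ell_{ji}(x',y') \qquad \text{for all } j \neq i. \]
Hence $i$ wins $(x',y')$, and this pair has the given label.
The labels therefore partition the ones into rectangles.
Exchanging $x$ and $y$ preserves $i$ and the numbers $t_j$, and exchanges $A$ and $B$.

It remains to count the labels. There are $n \leq 2^n$ choices for $i$. By~(b) and~\eqref{eq:tuples}, there are at most $2^{3n}$ choices for the numbers $t_j$.
The prefixes have $4\sum_{j \neq i}(t_j+1) \leq 12n$ symbols in total.
So there are at most $2^n \cdot 2^{3n} \cdot 4^{12n}=2^{28n}$ labels.
\end{proof}

\subsection{Covering the Zeros}

\begin{lemma}\label{lemma:zeros}
If $I \subseteq V$ and $M_n$ is zero on $I \times I$, then $|I| \leq 2^{-n^2/2} \cdot |V|$.
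\end{lemma}

\begin{proof}
Fix a linear order on $I$. For $x \in I$ and $i \in [n]$, let $r_i(x)$ be the first table of $I$ that has the same $i$th column as $x$. Thus $r_i(x)$ is determined by the $i$th column of $x$.
For $j \neq i$, put
\[ w_{ij}(x) = \ell_{ij}(x,r_i(x)). \]
We claim that for every $x \in I$ and $i \in [n]$,
\begin{equation}\label{eq:row}
\sum_{j \neq i} w_{ij}(x) \geq 2n.
\end{equation}
Otherwise, $i$ satisfies~(b) for the pair $(x,r_i(x))$. The two tables share their $i$th column, so for every $j \neq i$ we have $\ell_{ji}(x,r_i(x))=2n>w_{ij}(x)$, which is~(a). Then $i$ wins a pair in $I \times I$, a contradiction.

Let $T_<$ and $T_>$ be the sets of cells $(i,j)$ with $i<j$ and with $i>j$, respectively.
A {\em pattern} consists of a set $T \in \{T_<,T_>\}$ and of integers $0 \leq s_{ij} \leq 2n$, for $(i,j) \in T$, whose sum is $n^2$.
A table $x \in I$ {\em fits} the pattern if $w_{ij}(x) \geq s_{ij}$ for all $(i,j) \in T$.
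Every $x \in I$ fits some pattern. Indeed, by~\eqref{eq:row} the numbers $w_{ij}(x)$ sum to at least $2n^2$, so those in one of $T_<,T_>$ sum to at least $n^2$, and we may decrease them until their sum is exactly $n^2$.

We next count the tables $x \in I$ that fit a given pattern.
Suppose that $T=T_<$, and specify the columns of $x$ in the order $1,2,\ldots,n$.
When column $j$ is reached, the tables $r_i(x)$ with $i<j$ are already determined.
For each such $i$, the first $s_{ij}$ symbols of $x_{ij}$ must agree with those in cell $(i,j)$ of $r_i(x)$.
So $\sum_{i<j}s_{ij}$ symbols of column $j$ are forced by the earlier columns.
Altogether $n^2$ symbols are forced, and every other symbol has at most four possible values. Hence at most $4^{-n^2} \cdot |V|$ tables fit the pattern.
For $T=T_>$, the same bound follows by specifying the columns in the order $n,n-1,\ldots,1$.

By~\eqref{eq:tuples}, there are at most $2 \cdot 2^{n^2+n(n-1)/2}$ patterns, and this is at most $2^{3n^2/2}$ because $n \geq 2$. Therefore
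\[ |I| \leq 2^{3n^2/2} \cdot 4^{-n^2} \cdot |V| = 2^{-n^2/2} \cdot |V|. \qedhere \]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $k \geq 2^{56}$, put $n=\lfloor (\log k)/28 \rfloor \geq 2$.
By Lemma~\ref{lemma:regular}, the matrix $M_n$ is $d$-regular for some $d$, and by Lemma~\ref{lemma:ones}, $\Rbin(M_n) \leq k$.

Let $A \times B$ be an all-zero rectangle of $M_n$. Its diagonal entries are the pairs $(x,x)$ with $x \in A \cap B$. By Lemma~\ref{lemma:zeros}, applied to $I=A \cap B$, there are at most $2^{-n^2/2} \cdot |V|$ of them.
A cover of the zeros of $M_n$ must cover all $|V|$ diagonal entries, so
\[ \Rbool(\overline{M_n}) \geq 2^{n^2/2} = k^{\Omega(\log k)}. \]
In particular, $M_n$ is not the zero matrix, so $d \geq 1$.

To make the binary rank exactly $k$, let $M$ be the block-diagonal matrix formed by $M_n$ and $k-\Rbin(M_n)$ all-one blocks of size $d \times d$.
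This matrix is square and $d$-regular.
An all-one rectangle of $M$ lies within a single block, so the binary ranks of the blocks add up and $\Rbin(M)=k$.
Since $\overline{M_n}$ is a submatrix of $\overline{M}$, we have $\Rbool(\overline{M}) \geq \Rbool(\overline{M_n}) \geq k^{\Omega(\log k)}$.
\end{proof}

\section{Regular Counterexamples to the Alon-Saks-Seymour Conjecture}\label{sec:graphs}

The three lemmas above also give the result for graphs.

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
Let $k$, $n$, and $d$ be as in the previous proof.
By Lemma~\ref{lemma:regular}, $M_n$ is the adjacency matrix of a simple $d$-regular graph $G_n$ on $V$.
Lemma~\ref{lemma:zeros} bounds the size of its independent sets and gives $\chi(G_n) \geq 2^{n^2/2}$.

Consider the partition from Lemma~\ref{lemma:ones}. Each part $A \times B$ has $A \cap B=\emptyset$, because the diagonal of $M_n$ is zero. The parts thus come in pairs $\{A \times B, B \times A\}$, and each pair defines a biclique of $G_n$ with sides $A$ and $B$.
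An edge $\{x,y\}$ lies in exactly one of these bicliques, namely the one defined by the part that contains $(x,y)$.
Hence $\bp(G_n) \leq 2^{28n} \leq k$.

Let $G$ be the disjoint union of $G_n$ and $k-\bp(G_n)$ copies of $K_{d,d}$.
This graph is simple and $d$-regular. A biclique with non-empty sides is connected, so $\bp(G)=k$. Finally, $\chi(G) \geq \chi(G_n) \geq k^{\Omega(\log k)}$.
\end{proof}

\end{document}
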